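# Exact effective central charge of the critical Ising chain after measurements with random outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak measurements of the transverse spins change the coefficient $c_{\rm eff}$ of the logarithmic entanglement entropy in the critical Ising chain. This coefficient is known exactly for uniform outcomes, but only approximately for forced random outcomes. We determine it rigorously for every stationary ergodic distribution of outcomes and every non-projective strength $\lambda$. It depends on a single angle, which equals $\pi/4$ times the mean factor by which the Born probability changes when one outcome is reversed. For forced measurements, this sum rule gives a series that converges for all $\lambda<1$ and every bias. We show that the mean-field bias, previously proposed to keep $c_{\rm eff}=1/2$ at all strengths, gives a deficit of order $\lambda^8$ at weak measurement. We also prove that $c_{\rm eff}\to0$ in the projective limit, both at the mean-field bias and at every fixed bias. For post-selected projective measurements at random sites, we obtain two-sided bounds at all densities.

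## I. Introduction

A local measurement can change the entanglement of a many-body state far from the measured site. One-dimensional critical ground states are a natural place to study this effect, because an interval of length $L$ has a universal entanglement entropy (EE) $\frac c3\log L$. Measurements insert a line defect into the underlying conformal field theory [1]. If the defect is marginal, $c$ is replaced by a continuously varying $c_{\rm eff}$. Field theory relates $c_{\rm eff}$ to the defect strength, but does not say which strength a given microscopic ensemble of outcomes produces.

Yang, Mao and Jian [2] studied this question for weak transverse measurements of strength $\lambda$ on the critical transverse-field Ising model (cTFIM). For uniform outcomes they obtained $c_{\rm eff}$ from the bond-defect solution of Eisler and Peschel [3]. For Born-rule outcomes they found $c_{\rm eff}=1/2$ from replica arguments and numerics. For forced outcomes, drawn independently with a bias $p$, they kept the leading operator of a replica expansion and noted that this approximation must fail near $\lambda=1$. They also concluded that a mean-field choice of $p$ keeps $c_{\rm eff}=1/2$ at every $\lambda$.

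Related protocols appear in Refs. [4–6]. In particular, Ref. [4] computed $c_{\rm eff}$ numerically for post-selected projections at random sites. Later exact work concerns translation-invariant deformations [7,8]. Born-rule ensembles have been studied further by field theory and simulation [9–11]. To our knowledge, the defect strength has not been determined exactly for forced random outcomes.

In this work we find an exact formula for $c_{\rm eff}$ that covers uniform, periodic, Born-rule and forced outcomes together. It expresses the defect strength as a one-site average, and its proof needs neither replicas nor a continuum limit. The formula reproduces the uniform and Born-rule results of Ref. [2]. It corrects the forced-measurement formula and disproves the conclusion about the mean-field bias, for which $c_{\rm eff}$ in fact tends to zero as $\lambda\to1$.

Section II sets up the problem, and Sec. III states the general result. Sections IV and V apply it to Born-rule and forced measurements. Section VI lists open questions. The longer proofs are in the appendices.

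## II. The measured ground state

Let $|\Omega\rangle$ be the ground state of $H=-\sum_j(\sigma^z_j\sigma^z_{j+1}+\sigma^x_j)$ on the infinite chain. A weak measurement with outcome $m_j=\pm1$ applies

$$K_j=\frac{1+\lambda m_j\sigma^x_j}{\sqrt{2(1+\lambda^2)}},\qquad K_j^2=\frac{1+tm_j\sigma^x_j}{2},\qquad t=\frac{2\lambda}{1+\lambda^2}.$$

More generally we allow $K_j\propto(1+t_j\sigma^x_j)^{1/2}$, with $-t_*\le t_j\le1$ for some fixed $t_*<1$. We call $(t_j)$ the *record*. Weak measurements have $t_j=tm_j$, and the post-selected protocol of Ref. [4] has $t_j\in\{0,1\}$. We apply the $K_j$ on a finite set $\Lambda$ and then let $\Lambda\uparrow\mathbb Z$.

Write $\gamma_{2j-1}=c_j+c_j^\dagger$ and $\gamma_{2j}=i(c_j-c_j^\dagger)$, so that $\sigma^x_j=i\gamma_{2j-1}\gamma_{2j}=1-2c^\dagger_jc_j$. The ground state is the Gaussian state specified by the real orthogonal matrix

$$O_{jl}=\langle i\gamma_{2l-1}\gamma_{2j}\rangle=\frac1{\pi(j-l+\frac12)}.$$

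Its Cayley transform $A=(1-O)(1+O)^{-1}$ is real and antisymmetric. With $\hat O(k)=\sum_nO_{n0}e^{ink}$, the $2\pi$-periodic symbols are

$$\hat O(k)=e^{i(\pi-k)/2},\qquad \hat A(k)=-i\tan\frac{\pi-k}4,\qquad 0<k<2\pi. \tag{1}$$

Both jump at zero momentum: $\hat O(0^\pm)=\pm i$ and $\hat A(0^\pm)=\mp i$.

Let $T={\rm diag}(t_j)$ and $D={\rm diag}(d_j)$, where $d_j=\sqrt{(1-t_j)/(1+t_j)}$. The operators $c-Ac^\dagger$ annihilate $|\Omega\rangle$. Since $K_j\propto d_j^{\,c_j^\dagger c_j}$, the operators $c-DADc^\dagger$ annihilate the measured state. The case $d_j=0$ follows by continuity. Thus $O$ is replaced by

$$O_T=2N-1,\qquad N=(1+DAD)^{-1},\qquad\|N\|\le1 .$$

These operators converge strongly as $\Lambda\uparrow\mathbb Z$, which defines the infinite-volume state. Set $G=DND$. Direct multiplication gives

$$1+TO=\tfrac12(1+T)(1+D^2A)(1+O),\qquad (1+D^2A)^{-1}=1-GA,$$

$$G=\tfrac12(1+O)(1+TO)^{-1}(1-T). \tag{2}$$

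In particular, $\|(1+TO)^{-1}\|$ is bounded in terms of $t_*$ alone.

We need two observables. The first is the EE $S_L$ of the sites $1,\dots,L$. Let $P$ project onto these sites, and let $H_2$ be the binary entropy. Then $S_L=\sum_\nu H_2(\frac{1+\nu}2)$, summed over the singular values $\nu$ of $PO_TP$ [12]. Each of the two off-diagonal blocks of $O_T$ has singular values $\sqrt{1-\nu^2}$. Moreover,

$$[P,O_T]=-2ND[P,A]DN,\qquad N^{\sf T}N=NN^{\sf T}=\tfrac12(N+N^{\sf T}).$$

Polar decomposition therefore gives

$$S_L=\tfrac12{\rm Tr}\,f\big(B^{1/2}[P,A]B^{1/2}\big),\qquad B=G+G^{\sf T},\qquad f(x)=H_2\Big(\frac{1+\sqrt{1-x^2}}2\Big). \tag{3}$$

The second observable is local. By Wick's theorem, the Born weight of a record is proportional to

$$Z_\Lambda=\Big\langle\prod_{j\in\Lambda}(1+t_j\sigma^x_j)\Big\rangle=\det(1+T_\Lambda O).$$

Reversing one outcome is a rank-one change of the matrix, so

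$$\rho_j\equiv\lim_{\Lambda\uparrow\mathbb Z}\frac{Z_\Lambda(t_j\to-t_j)}{Z_\Lambda}=\Big[\frac{1-TO}{1+TO}\Big]_{jj}\ge0 . \tag{4}$$

For weak measurements, this ratio is fixed by the post-measurement magnetization:

$$\rho_j=\frac{1+t^2-2tm_j\langle\sigma^x_j\rangle_m}{1-t^2}.$$

## III. Exact result for stationary measurement outcomes

**Theorem 1.** *Let the record be stationary and ergodic, with values in $[-t_*,1]$. Then the angle*

$$\theta=\frac\pi4\,\mathbb E\rho_0 \tag{5}$$

*lies in $[0,\pi/2)$. As $L\to\infty$, we have $\mathbb E\,|S_L/\log L-c_{\rm eff}/3|\to0$, where*

$$c_{\rm eff}=c(\sin2\theta),\qquad c(s)=\frac6{\pi^2}\int_0^\infty f\Big(\frac s{\cosh y}\Big)dy. \tag{6}$$

The theorem describes both the average EE and the EE of a typical record. The function $c(s)$ is that of Eisler and Peschel [3], which Ref. [2] writes in terms of dilogarithms. It increases strictly to $c(1)=1/2$, with $c'(1)=3/4$, and it is $O(s^2\log\frac1s)$ at small $s$. What is new is its validity for random records and the determination of its argument by Eq. (5).

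The derivation uses a standard representation from stochastic homogenization [13]. Let $\tau$ be the shift of records $\omega$, and write $F\circ\tau=e^{-i\hat p}F$ on the space $L^2(\mathbb P)$ of functions of the record. Every random vector with $\mathbb E\|\psi\|^2<\infty$ has the form

$$\psi_j(\omega)=\int\frac{dk}{2\pi}e^{-ikj}F_k(\tau^j\omega),\qquad\mathbb E\|\psi\|^2=\int\frac{dk}{2\pi}\|F_k\|^2. \tag{7}$$

On $F_k$, the operator $D$ acts as multiplication by $d_0$, and $A$ acts as $\hat A(k+\hat p)$. A deterministic vector has $F_k=\hat\psi(k)\mathbf 1$, where $\mathbf 1$ is the constant function. By ergodicity, the spectral projection $\Pi$ of $\hat p$ at zero is the projection onto $\mathbf 1$.

Put $\mathsf A=\hat A(\hat p)$, with the convention $\hat A(0)=0$. For the proof we *define* $\theta$ by

$$\tan\theta=\big\langle d_0,(1+d_0\mathsf Ad_0)^{-1}d_0\big\rangle . \tag{8}$$

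Since $\mathsf A$ is real and skew-adjoint, the right side is real and lies in $[0,\mathbb Ed_0^2]$. Hence $0\le\theta<\pi/2$.

As $k\to0^\pm$, bounded convergence gives $\hat A(k+\hat p)\to\mathsf A\mp i\Pi$ strongly. The fibers of $G$, $G^{\sf T}$ and $B$ therefore converge strongly too. The rank-one resolvent formula gives, for the limits $\mathsf G_\pm$ and $\mathsf B_\pm$,

$$\langle\mathbf 1,\mathsf G_\pm\mathbf 1\rangle=\frac{\tan\theta}{1\mp i\tan\theta},\qquad\langle\mathbf 1,\mathsf B_\pm\mathbf 1\rangle=\sin2\theta. \tag{9}$$

Appendix A proves that $B$ can be replaced by $\sin2\theta$ in Eq. (3) at leading order, which gives Eq. (6). Appendix B proves that the angle (8) satisfies Eq. (5). Like Friedel's sum rule [14], this identity equates a low-energy phase shift with a local quantity.

We give three examples.

*Uniform outcomes.* Here $\mathsf A=0$, so $\tan\theta=\big(\frac{1\mp\lambda}{1\pm\lambda}\big)^2$ for $m_j=\pm1$. This is the result of Ref. [2].

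*Periodic outcomes.* A record of period $n$ with a uniformly random origin is ergodic, and Eq. (8) reduces to an $n\times n$ matrix inversion. For alternating outcomes, $\hat A(\pi)=0$ gives $\tan\theta=(1+t^2)/(1-t^2)$.

This case provides an independent check of the sum rule. The operator $(TO)^2$ has the $\pi$-periodic symbol $t^2e^{i(\pi/2-k)}$ on $0<k<\pi$, and odd powers of $TO$ average to zero. Expanding Eq. (4) gives $\mathbb E\rho_0=1+\frac4\pi\arctan t^2$, in agreement with Eq. (5).

*Projections at random sites.* Project each site independently onto $\sigma^x=+1$ with probability $q$, as in Ref. [4]. Unmeasured sites have $\rho_j=1$, so $\mathbb E\rho_0\ge1-q$. Also $\mathbb Ed_0^2=1-q$. Equations (5) and (8) give

$$\frac\pi4(1-q)\le\theta\le\arctan(1-q).$$

These bounds coincide at $q=0$ and $q=1$, and they prove $0<c_{\rm eff}<1/2$ at every intermediate density.

## IV. Born-rule outcomes

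Under the Born rule, the outcomes in $\Lambda$ have probability $2^{-|\Lambda|}Z_\Lambda(m)$. Their moments are $\mathbb E\prod_{j\in I}m_j=t^{|I|}\det(O_{jl})_{j,l\in I}$. Since $O_{jl}\to0$ at large separation, the distribution is mixing, and hence ergodic.

Let $m'$ be the record with $m_0$ reversed. Then

$$\mathbb E\,\frac{Z_\Lambda(m')}{Z_\Lambda(m)}=\sum_m2^{-|\Lambda|}Z_\Lambda(m')=1 .$$

Bounded convergence gives $\mathbb E\rho_0=1$, so $\theta=\pi/4$ for every $\lambda<1$. The known value $c_{\rm eff}=1/2$ [2,4] thus follows from Eq. (5) and the normalization of probability.

## V. Forced outcomes

Now let the $m_j$ be independent, with $\mathbb P(m_j=1)=p$ and mean $\mu=2p-1$. The mean-field bias of Ref. [2] is

$$p_b=\frac12+\frac t\pi,$$

which reproduces the one-site Born probabilities.

The operator $U={\rm diag}(m_j)\,O$ is orthogonal, and $TO=tU$. Equations (4) and (5) give

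$$\theta=\frac\pi4+\frac\pi2\sum_{n\ge1}(-t)^nM_n(\mu),\qquad M_n=\mathbb E(U^n)_{00}. \tag{10}$$

Since $|M_n|\le1$, the series converges for all $\lambda<1$. Truncation at order $n$ makes an error of at most $\frac\pi2t^{n+1}/(1-t)$. Each $M_n$ is a polynomial in $\mu$ of degree at most $n$ and parity $(-1)^n$. With $a=2/\pi$ and $v=1-\mu^2$, Appendix C gives

$$M_1=a\mu,\qquad M_2=a^2v,\qquad M_3=-\tfrac13a\mu^3-2a^3\mu v,$$

$$M_4=\tfrac12a^2v^2-\tfrac43a^2\mu^2v-2a^4v(1-3\mu^2). \tag{11}$$

For unbiased outcomes this yields

$$\theta=\frac\pi4+\frac2\pi t^2-\frac{16-\pi^2}{\pi^3}t^4+O(t^6).$$

The approximation of Ref. [2] corresponds to $\theta=\frac\pi4+\arctan(2t^2/\pi)$. It has the correct $t^2$ term and misses the $t^4$ term.

At the mean-field bias, $\mu=at$. The $t^2$ terms cancel, and $t^5M_5=O(t^6)$ by parity. Using $c'(1)=3/4$, we obtain

$$\theta=\frac\pi4+\frac{\pi^2-8}{\pi^3}t^4+O(t^6),\qquad c_{\rm eff}=\frac12-\frac{3(\pi^2-8)^2}{2\pi^6}\,t^8+O(t^{10}). \tag{12}$$

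So $c_{\rm eff}$ does depend on $\lambda$ at this bias. The coefficient of $t^8$ is only about $0.0055$, which makes the effect easy to miss at moderate strength.

We can also locate the bias $p_c$ that gives $c_{\rm eff}=1/2$ exactly. Markov's inequality for polynomials gives $|M_n'|\le n^2$ on $[-1,1]$. Hence $\partial_\mu\theta=-t-2a\mu t^2+O(t^3)$, uniformly in $\mu$. For small $t$, the bias $p_c$ is therefore unique, and

$$p_c=p_b+\frac{\pi^2-8}{2\pi^3}t^3+O(t^5).$$

At strong measurement the mean-field bias fails completely.

**Theorem 2.** *For each $\delta\in(0,\frac12]$ there is a constant $C_\delta$ such that, for all $p\in[\delta,1-\delta]$ and $\frac12\le t<1$,*

$$0<\frac\pi2-\theta\le C_\delta\Big(\log\frac1{1-t}\Big)^{-1/3}. \tag{13}$$

*In particular, $c_{\rm eff}\to0$ as $\lambda\to1$, uniformly for $p\in[\delta,1-\delta]$.*

This does not follow from the state being a product state at $\lambda=1$, because $L\to\infty$ is taken first. The Born ensemble also ends in product states, yet it has $c_{\rm eff}=1/2$ for all $\lambda<1$.

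The mean-field bias stays in $[\frac12,\frac12+\frac1\pi]$, so Theorem 2 gives

$$\lim_{\lambda\to1}c_{\rm eff}\big(\lambda,p_b(\lambda)\big)=0 .$$

The cases $p=0$ and $p=1$ are uniform records, so the limit also vanishes for every fixed $p\in[0,1]$. Furthermore, $\theta$ is continuous in $p$ and is less than $\pi/4$ at $p=1$. For $\lambda$ close to 1, the equation $c_{\rm eff}=1/2$ thus has a solution in $(1-\delta,1)$ and none in $[\delta,1-\delta]$.

Theorem 2 is proved in Appendix D. Near $t=1$, the ratio $\rho_j$ measures the local weight of modes with $U\approx-1$. Comparing such modes before and after one outcome is reversed forces the spatial average of $\rho_j$ to be at least $2$, up to a long-wavelength correction. This correction is small on some length scale. Since Theorem 1 gives $\mathbb E\rho_0<2$, that upper bound is asymptotically saturated.

The limit $\theta=\pi/2$ is also reached by the all-minus record. This agrees with field-theoretic pictures of a random boundary field [15] and of the projective ensemble with fewer than one replica [11]. The proof uses neither picture.

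## VI. Summary and outlook

For any stationary ergodic record of weak transverse measurements, the logarithmic EE of the cTFIM is fixed by the one-site average in Eq. (5). For forced outcomes this gives the convergent series (10). The mean-field bias matches the Born value of $c_{\rm eff}$ only up to an error of order $\lambda^8$, and it gives $c_{\rm eff}\to0$ in the projective limit. The correlations between Born-rule outcomes are therefore essential at strong measurement.

Several questions remain open. We have not summed Eq. (10) in closed form, and we do not claim that the exponent in Eq. (13) is optimal. Theorem 1 controls only the leading logarithm. It also excludes exact projections onto $\sigma^x=-1$, which were studied numerically in Ref. [6]. Finally, Eq. (5) can be stated without fermions, so one may ask whether it has an analogue for marginal measurements on interacting chains.

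## Appendix A: Asymptotics of the entanglement entropy

Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and put $s=\sin2\theta$. Constants may depend on $t_*$. We use three standard facts.

1. For self-adjoint trace-class $X,X'$ and a 1-Lipschitz function $f$ with $f(0)=0$, Lidskii's inequality gives $|{\rm Tr}f(X)-{\rm Tr}f(X')|\le\|X-X'\|_1$ [16].
2. For positive trace-class $X,X'$, we have $\|X^{1/2}-X'^{1/2}\|_2^2\le\|X-X'\|_1$ [17].
3. Let $\Gamma$ be the restriction to $[0,R]$ of a convolution with an even Schwartz kernel and nonnegative symbol $\hat\Gamma$. If $F(x)/x$ is continuous, then $R^{-1}{\rm Tr}F(\Gamma)\to\int F(\hat\Gamma(\xi))\frac{d\xi}{2\pi}$ as $R\to\infty$ [18].

We extend our $f$ by $\log2$ outside $[-1,1]$. It is 1-Lipschitz because $f'({\rm sech}\,y)=y/\sinh y$.

**Factorizing the commutator.** Let $\mathcal H_{jl}=1/\pi(j-l)$ for $j\neq l$, with zero diagonal. Its symbol is $i(\pi-k)/\pi$. The symbol of $A+\mathcal H$ is piecewise smooth and $C^1$ on the circle, so its kernel is $O(|n|^{-3})$. The commutator of $P$ with a shift by $n$ has trace norm at most $2|n|$. Hence $\|[P,A+\mathcal H]\|_1=O(1)$.

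Across each end of the interval, $[P,\mathcal H]$ is, up to sign, a Hilbert matrix. We use its classical Laplace representation (cf. Ref. [19]):

$$\frac1{\pi(n+n'+1)}=\int_0^\infty\frac{du}{2\pi}e_u(n)e_u(n'),\qquad e_u(n)=\sqrt{2\sinh q}\;e^{-q(n+1/2)}.$$

Here $n,n'\ge0$ and $\tanh(q/2)=e^{-u}$. The $e_u$ are unit vectors, and $\langle e_u,e_{u'}\rangle={\rm sech}\frac{u-u'}2$.

Place copies $e_u^\alpha$, $\alpha=1,\dots,4$, on the four half-lines that start at the two cuts. Define $V$ on $L^2([0,\log L],\frac{du}{2\pi})\otimes\mathbb C^4$ by

$$V\phi=\sum_\alpha\int_0^{\log L}\frac{du}{2\pi}\,\phi_\alpha(u)\,e^\alpha_u,\qquad \|V\|_2^2=\frac2\pi\log L .$$

For the two inward-pointing copies, $\|Pe_u^\alpha\|\le C\sqrt{Le^{-u}}$ when $u>\log L$, and $\|(1-P)e_u^\alpha\|\le\exp(-2Le^{-u})$ when $u<\log L$. Both bounds have $O(1)$ integrals over these ranges. Therefore

$$\|[P,A]-V\Sigma V^\dagger\|_1=O(1), \tag{A1}$$

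where $\Sigma$ is a $4\times4$ symmetric matrix with $\Sigma^2=1$. It exchanges, up to sign, the two copies at each cut.

Truncating each $e_u^\alpha$ at distance $\lfloor L/2\rfloor$ changes $V$ by $O(1)$ in Hilbert–Schmidt norm and makes the four supports disjoint. Thus

$$\|V^\dagger V-\Gamma\otimes1\|_1=O(\sqrt{\log L}). \tag{A2}$$

Here $\Gamma$ is convolution with $\frac1{2\pi}{\rm sech}\frac u2$, restricted to $[0,\log L]$. Its symbol is ${\rm sech}\,\pi\xi$.

**Averaging the disorder.** Let $E_\eta$ project onto momenta $|k|<\eta$. Then

$$\|V^\dagger(B-s)V\|_1\le\|V\|_2\Big(\|E_\eta(B-s)V\|_2+\|B-s\|\,\|(1-E_\eta)V\|_2\Big).$$

The probability measures $|\hat e^\alpha_u(k)|^2\frac{dk}{2\pi}$ do not depend on $L$, and they concentrate at $k=0$ as $u\to\infty$. Hence $\|(1-E_\eta)V\|_2^2=o(\log L)$. By Eq. (7) and the strong convergence of the fibers of $B$,

$$\limsup_{u\to\infty}\mathbb E\|E_\eta(B-s)e^\alpha_u\|^2\le\max_\pm\big\|1_{\{|\hat p|\le2\eta\}}(\mathsf B_\pm-s)\mathbf 1\big\|^2 .$$

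As $\eta\to0$, the right side tends to $\max_\pm|\langle\mathbf 1,(\mathsf B_\pm-s)\mathbf 1\rangle|^2$, which is zero by Eq. (9). Integrate over $u$, let $L\to\infty$, and then let $\eta\to0$. Together with Eq. (A2), this gives

$$\mathbb E\|\mathcal C-s\Gamma\otimes1\|_1=o(\log L),\qquad \mathcal C\equiv V^\dagger BV. \tag{A3}$$

**Evaluating the trace.** The operators $B^{1/2}V\Sigma V^\dagger B^{1/2}$ and $\mathcal C^{1/2}\Sigma\,\mathcal C^{1/2}$ have the same nonzero eigenvalues. Fact 2 gives

$$\|\mathcal C^{1/2}\Sigma\,\mathcal C^{1/2}-s\Gamma\otimes\Sigma\|_1\le C\sqrt{\log L}\;\|\mathcal C-s\Gamma\otimes1\|_1^{1/2}.$$

Since $f$ is even, Eqs. (3), (A1), (A3) and Fact 1 imply

$$\mathbb E\,|S_L-2\,{\rm Tr}f(s\Gamma)|=o(\log L).$$

Finally, Fact 3 gives

$$\frac{2\,{\rm Tr}f(s\Gamma)}{\log L}\to\frac1\pi\int_{-\infty}^\infty f(s\,{\rm sech}\,\pi\xi)\,d\xi=\frac{c(s)}3 .$$

This proves Eq. (6). ∎

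## Appendix B: Proof of the sum rule

Assume first that $\sup|t_j|<1$. For $|z|\le1$, let $\mathsf O_z=\hat O(\hat p)$ with the convention $\hat O(0)=z$. Then $\mathsf O_z=\mathsf O_0+z\Pi$. Define the real number

$$t_{\rm eff}=\langle\mathbf 1,(1+t_0\mathsf O_0)^{-1}t_0\rangle .$$

The rank-one formula gives

$$\langle\mathbf 1,(1+t_0\mathsf O_z)^{-1}t_0\rangle=\frac{t_{\rm eff}}{1+zt_{\rm eff}}. \tag{B1}$$

The left side is finite for all $|z|\le1$, so $|t_{\rm eff}|<1$.

The operator $\mathsf A$ is the Cayley transform of $\mathsf O_1$, so Eq. (2) applies to this pair. Using $1-t_0=(1+t_0\mathsf O_1)\mathbf 1-2t_0$ and Eq. (B1), we find

$$\tan\theta=\frac{1-t_{\rm eff}}{1+t_{\rm eff}},\qquad\text{that is,}\qquad\theta=\frac\pi4-\arctan t_{\rm eff}. \tag{B2}$$

For a bounded translation-covariant operator $R$ with fibers $R(k)$, let

$${\rm tr}\,R=\mathbb ER_{00}=\int\frac{dk}{2\pi}\langle\mathbf 1,R(k)\mathbf 1\rangle .$$

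Stationarity makes this trace cyclic. Let $E$ project onto momenta in $(-q,0)$. For $-1\le\sigma\le1$, define

$$O_{q,\sigma}=e^{-iq/2}O\,[1-(1-\sigma)E],\qquad\mathcal F(q,\sigma)={\rm tr}\log(1+TO_{q,\sigma}).$$

The logarithm is given by its convergent power series. We compute $\mathcal F(q,1)-\mathcal F(q,-1)$ in two ways.

First, Eq. (1) shows that $O_{q,-1}$ has symbol $\hat O(k+q)$. It therefore equals $e^{iqX}Oe^{-iqX}$, where $X$ is the position operator. Since $T$ commutes with $X$, the value $\mathcal F(q,-1)$ does not depend on $q$. As $O_{q,1}=e^{-iq/2}O$, we get

$$\mathcal F(q,1)-\mathcal F(q,-1)=-\frac{iq}2\,{\rm tr}\frac{TO}{1+TO}+O(q^2). \tag{B3}$$

Second, cyclicity gives

$$\partial_\sigma\mathcal F=e^{-iq/2}\int_{-q}^0\frac{dk}{2\pi}\,\hat O(k)\,\big\langle\mathbf 1,[1+t_0\hat O_{q,\sigma}(k+\hat p)]^{-1}t_0\big\rangle .$$

Let $q\to0$ with $k/q\in(-1,0)$ fixed. Then $\hat O(k)\to-i$, and $\hat O_{q,\sigma}(k+\hat p)\to\mathsf O_{-i\sigma}$ strongly. Dominated convergence and Eq. (B1) give

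$$\frac{\mathcal F(q,1)-\mathcal F(q,-1)}q\to-\frac i{2\pi}\int_{-1}^1\frac{t_{\rm eff}\,d\sigma}{1-i\sigma t_{\rm eff}}=-\frac i\pi\arctan t_{\rm eff}.$$

Comparison with Eqs. (B3), (4) and (B2) yields

$$\mathbb E\rho_0=1-2\,{\rm tr}\frac{TO}{1+TO}=1-\frac4\pi\arctan t_{\rm eff}=\frac{4\theta}\pi .$$

For a general record, replace $t_j$ by $\min(t_j,1-\epsilon)$ and let $\epsilon\to0$. Both $T$ and $D$ converge in norm, and the inverses in Eqs. (4) and (8) stay uniformly bounded. The identity passes to the limit, which completes the proof of Theorem 1. ∎

## Appendix C: Coefficients of the forced-measurement series

Write $m_j=\mu+\xi_j$. The second, third and fourth cumulants of $\xi_j$ are

$$v,\qquad\kappa_3=-2\mu v,\qquad\kappa_4=-2v(1-3\mu^2).$$

Equation (1) gives $o_n\equiv(O^n)_{00}=\frac{\sin(n\pi/2)}{n\pi/2}$. Thus $o_1=a$, $o_2=o_4=0$ and $o_3=-a/3$. Expanding ${\rm tr}(\mu O+\xi O)^n$ in cumulants gives

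$$M_1=\mu o_1,\qquad M_2=\mu^2o_2+vo_1^2,\qquad M_3=\mu^3o_3+3\mu vo_1o_2+\kappa_3o_1^3,$$

$$M_4=\mu^4o_4+\mu^2v(4o_1o_3+2o_2^2)+(4\mu\kappa_3+2v^2)o_1^2o_2+\kappa_4o_1^4+v^2\sum_j(O_{0j}O_{j0})^2 .$$

The last sum comes from the crossing pairing. It equals $\pi^{-4}\sum_j(\frac14-j^2)^{-2}=a^2/2$. Substitution gives Eq. (11).

## Appendix D: Proof of the projective limit

Put $\epsilon=1-t\le\frac12$. Constants may depend on $\delta$. By Theorem 1, $\mathbb E\rho_x<2$, so it suffices to prove

$$\mathbb E\rho_0\ge2-C\big(\log\tfrac1\epsilon\big)^{-1/3}.$$

The symmetric part of $(1-tU)(1+tU)^{-1}$ is the positive operator

$$W=(1-t^2)\,|1+tU|^{-2},\qquad W_{xx}=\rho_x .$$

For $|z|=1$ we have $|1+tz|^2\ge t|1+z|^2$. Hence

$$\|(1+U)W^{1/2}\|\le\eta\equiv2\sqrt\epsilon. \tag{D1}$$

### 1. A rank-one identity

For $\ell\ge1$, define

$$\chi(x)=\frac1{1+ix/\ell},\qquad\chi_+(x)=\chi(x+\tfrac12),\qquad\Delta\chi=\chi-\chi_+ .$$

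We claim that

$$\chi(X)-U^{\sf T}\chi_+(X)U=\kappa\,\chi\chi^{\sf T},\qquad\kappa=\frac{\tanh\pi\ell}{\pi\ell}. \tag{D2}$$

On the right, $\chi$ is regarded as a vector, and the transpose involves no complex conjugation.

The signs $m_j$ cancel on the left, so we may replace $U$ by $O$. Now sum the residues of

$$\frac{\chi(z)\tan\pi z}{\pi(z-j)(z-l)}.$$

The half-integers contribute $-(O^{\sf T}\chi_+(X)O)_{jl}$. The pole at $i\ell$ contributes $-\kappa\chi(j)\chi(l)$. The point $z=j$ contributes $\chi(j)\delta_{jl}$. The total vanishes, which proves Eq. (D2).

### 2. Reversing one outcome

A prime denotes evaluation on the record with $m_0$ reversed. Thus $\rho_0'=1/\rho_0$ and $U=(1-2|0\rangle\langle0|)U'$. Define

$$\psi=\frac{W|0\rangle}{\sqrt{\rho_0}},\qquad J=\kappa\|W^{1/2}\chi\|^2,\qquad Y^2=\sum_x|\chi_+(x)|^2\rho_x .$$

The real vector $\psi$ is $W^{1/2}$ applied to a unit vector. Consequently

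$$\psi_x^2\le\rho_x,\qquad\kappa|\chi^{\sf T}\psi|^2\le J,\qquad\|(1+U)\psi\|\le\eta,\qquad\psi_0\psi_0'=1 .$$

Evaluate Eq. (D2) between $\psi$ and $\psi'$. The reversed sign at site 0 contributes $2\chi(\frac12)\psi_0\psi'_0$, so

$$\Big|2\chi(\tfrac12)+\sum_x\Delta\chi(x)\psi_x\psi'_x-\kappa(\chi^{\sf T}\psi)(\chi^{\sf T}\psi')\Big|\le\eta(Y+Y')+\eta^2. \tag{D3}$$

Let $w_x=|{\rm Re}\,\Delta\chi(x)|$ and $\bar\rho=\sum_xw_x\rho_x$. The function ${\rm Re}\,\chi=(1+x^2/\ell^2)^{-1}$ is even and decreases in $|x|$. The sum of the $w_x$ therefore telescopes to exactly 1.

Take real parts in Eq. (D3), and use $\sqrt{bb'}\le(b+b')/2$ and $2\,{\rm Re}\,\chi(\frac12)\ge2-\ell^{-2}$. For every record we obtain

$$\Xi+\Xi'\ge4,\qquad\Xi\equiv\bar\rho+J+2\eta Y+\eta^2+\ell^{-2}. \tag{D4}$$

### 3. Choosing the length scale

Multiply Eq. (D2) on both sides by $W^{1/2}$ and take Hilbert–Schmidt norms. Equation (D1) gives

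$$J\le\|W^{1/2}\Delta\chi(X)W^{1/2}\|_2+2\eta Y+C\eta^2\sqrt\ell .$$

For $y\in[0,1]$, set

$$\Phi(y,\ell)=\ell\,\|W^{1/2}(X-y-i\ell)^{-2}W^{1/2}\|_2 .$$

The function $\Delta\chi(x)$ differs from $-\frac{i\ell}2(x-y-i\ell)^{-2}$ by a sequence of $\ell^1$ norm $O(1/\ell)$. Also, $\|W^{1/2}g(X)W^{1/2}\|_2\le\sum_x|g(x)|\rho_x$ for any $g$, and $\mathbb EY^2\le C\ell$. For $\epsilon^{-1/4}\le\ell\le\epsilon^{-1/2}$, it follows that

$$\Xi\le\bar\rho+\Phi+r,\qquad r\ge0,\qquad\mathbb Er\le C\epsilon^{1/4}. \tag{D5}$$

We now find a scale at which $\Phi$ is small, using an operator version of the Littlewood–Paley argument [20]. The positive trace-class operator

$$h(y,\ell)=W^{1/2}\frac\ell{(X-y)^2+\ell^2}W^{1/2}$$

is harmonic in $(y,\ell)$. Therefore

$$-(\partial_y^2+\partial_\ell^2)\log\det(1+h)=\sum_{\alpha=y,\ell}{\rm Tr}\big[((1+h)^{-1}\partial_\alpha h)^2\big]\ge\frac{\Phi^2}{\ell^2(1+{\rm Tr}\,h)^2}.$$

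Let $\varphi(\ell)=\mathbb E\int_0^1\log\det(1+h)\,dy$. Then $0\le\varphi\le\pi\,\mathbb E\rho_0<2\pi$. We may differentiate under the expectation, because $\|W\|\le2/\epsilon$ for every record.

By stationarity, $\mathbb E\log\det(1+h)$ has period 1 in $y$, so the $\partial_y^2$ term integrates to zero. Thus $\varphi$ is concave and nonnegative on $(0,\infty)$, which implies $0\le\ell\,\partial_\ell\varphi\le\varphi$. Hence

$$\int_{\ell_1}^{\ell_2}\frac{d\ell}\ell\int_0^1dy\;\mathbb E\frac{\Phi^2}{(1+{\rm Tr}\,h)^2}\le\big[\varphi-\ell\,\partial_\ell\varphi\big]_{\ell_1}^{\ell_2}\le2\pi .$$

Take $\ell_1=\epsilon^{-1/4}$ and $\ell_2=\epsilon^{-1/2}$. There is then a deterministic pair $(y,\ell)$ in this range at which the expectation is at most $8\pi/\log\frac1\epsilon$. Fix this pair. Since $\mathbb E\,{\rm Tr}\,h\le C$, Hölder's inequality gives

$$\mathbb E\min(\Phi,4)\le2\,\mathbb E\Phi^{2/3}\le2\Big[\mathbb E\frac{\Phi^2}{(1+{\rm Tr}\,h)^2}\Big]^{1/3}\big[\mathbb E(1+{\rm Tr}\,h)\big]^{2/3}\le C\big(\log\tfrac1\epsilon\big)^{-1/3}. \tag{D6}$$

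### 4. Averaging

Let $\omega_j=\mathbb P(-m_j)/\mathbb P(m_j)$. These variables are independent, have mean 1, and are at most $1/\delta$. For every nonnegative function $F$ of the record, $\mathbb EF'=\mathbb E(\omega_0F)$.

Equation (D4) implies $\min(\Xi,4)+\min(\Xi',4)\ge4$. Taking expectations and using Eqs. (D5) and (D6), we obtain

$$4\le\mathbb E\big[(1+\omega_0)\min(\bar\rho,4)\big]+C\big(\log\tfrac1\epsilon\big)^{-1/3}.$$

It remains to remove $\omega_0$. Since $\sum_x|w_{x-j}-w_x|\le C|j|/\ell$, stationarity lets us replace $\omega_0$ by $n^{-1}\sum_{j=1}^n\omega_j$ at a cost $Cn/\ell$. Replacing this average by 1 costs $Cn^{-1/2}$. With $n=\lceil\ell^{2/3}\rceil$, the total cost is at most $C\epsilon^{1/12}$. Since $\mathbb E\min(\bar\rho,4)\le\mathbb E\rho_0$, we conclude that

$$4\le2\,\mathbb E\rho_0+C\big(\log\tfrac1\epsilon\big)^{-1/3}.$$

By Eq. (5), this proves Theorem 2. ∎

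## References

[1] S. J. Garratt, Z. Weinstein and E. Altman, Phys. Rev. X **13**, 021026 (2023).

[2] Z. Yang, D. Mao and C.-M. Jian, Phys. Rev. B **108**, 165120 (2023), arXiv:2301.08255.

[3] V. Eisler and I. Peschel, Ann. Phys. (Berlin) **522**, 679 (2010).

[4] Z. Weinstein, R. Sajith, E. Altman and S. J. Garratt, Phys. Rev. B **107**, 245132 (2023), arXiv:2301.08268.

[5] S. Murciano, P. Sala, Y. Liu, R. S. K. Mong and J. Alicea, Phys. Rev. X **13**, 041042 (2023).

[6] A. Paviglianiti, X. Turkeshi, M. Schirò and A. Silva, arXiv:2310.02686.

[7] Q. Tang and X. Wen, arXiv:2411.13705.

[8] F. Pereira, N. Manoj and S. Murciano, arXiv:2605.26932.

[9] R. A. Patil and A. W. W. Ludwig, arXiv:2409.02107.

[10] A. Kumar, R. A. Patil, A. W. W. Ludwig and R. Vasseur, arXiv:2608.02716.

[11] K. Khanna, S. Murciano and R. Vasseur, arXiv:2610.13802.

[12] G. Vidal, J. I. Latorre, E. Rico and A. Kitaev, Phys. Rev. Lett. **90**, 227902 (2003); I. Peschel, J. Phys. A **36**, L205 (2003).

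[13] G. C. Papanicolaou and S. R. S. Varadhan, in *Random Fields*, Colloq. Math. Soc. János Bolyai **27**, 835 (1981).

[14] J. Friedel, Philos. Mag. **43**, 153 (1952).

[15] J. L. Cardy, J. Phys. A **24**, L1315 (1991).

[16] R. Bhatia, *Matrix Analysis* (Springer, 1997), Ch. III; T. Kato, Commun. Math. Phys. **111**, 501 (1987).

[17] R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).

[18] M. Kac, W. L. Murdock and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).

[19] H. Widom, Trans. Am. Math. Soc. **121**, 1 (1966).

[20] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton, 1970), Ch. IV.
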